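\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyps}[theo]{Hypotheses}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Berezin--Li--Yau inequalities and the field energy]{Berezin--Li--Yau inequalities for magnetic Laplacians in dimension three, up to the field energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Magnetic Laplacian, Berezin--Li--Yau inequality, diamagnetic inequality, sum rules, self-generated magnetic fields.}
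\subjclass[2020]{35P15, 35J10, 47D08, 81Q10}

\begin{abstract}
We study the Dirichlet Laplacian with an arbitrary magnetic field $B$ on an arbitrary open set $\Omega\subset\R^3$ of finite measure. We prove Berezin's inequality with the semiclassical constant, a negative term of surface order and a remainder at most $C\Lambda^{1/2}\int_\Omega|B|^2dx$. It follows that the Li--Yau inequality holds for every $N\ge C\|B\|_{3/2}^{9/4}$, whatever the domain. It also holds for every $N$ once a sufficiently large multiple of the field energy is added. Whether the remainder can always be dropped remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the Dirichlet Laplacian on an open set $\Omega\subset\R^3$ of finite measure. Berezin \cite{Be} and Li and Yau \cite{LY} proved the equivalent estimates
\begin{equation}\label{BLY}
\sum_j(\Lambda-\lambda_j)_+\le\frac{|\Omega|}{15\pi^2}\Lambda^{\frac52},\qquad
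\sum_{j=1}^N\lambda_j\ge\frac35N\Lambda_N,
\end{equation}
where $\Lambda_N=(6\pi^2N/|\Omega|)^{2/3}$. The constants are those of Weyl's law and are therefore optimal. Erd\H os, Loss and Vougalter \cite{ELV} extended \eqref{BLY} to constant magnetic fields. For general fields its validity is an open problem, recorded in \cite[Section 3]{We} and \cite[Section 3]{Fr}.

We have two aims. The first is to show that, for every domain and every field, \eqref{BLY} holds up to a gauge invariant error which is \emph{quadratic} in the field. The second is to deduce \eqref{BLY} with no error in two situations: when $N$ exceeds a power of $\|B\|_{3/2}$, and when the field is self-generated, that is, when its energy is counted as part of the total energy. We do not remove the error for all fields and all $N$, so the problem in its full generality is not settled here.

The following objects appear throughout the paper.
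\begin{description}
\item[$X_k$] is the magnetic derivative $-i\partial_k-A_k$, for $k\in\{1,2,3\}$.
\item[$H$] is the self-adjoint operator in $L^2(\Omega)$ associated with the closure of the form $\mathfrak h[u]=\sum_k\|X_ku\|_2^2$, $u\in C_c^\infty(\Omega)$. Its spectrum is discrete. From now on $\lambda_1\le\lambda_2\le\cdots$ are its eigenvalues and $(u_j)$ is a corresponding orthonormal basis.
\item[$\F_\Lambda$] is the truncated field energy $\int_\Omega\min\{|B|^2,\Lambda|B|\}\,dx$.
\end{description}

\begin{hyps}\label{hyp}
\begin{enumerate}[\rm (i)]
\item $\Omega\subset\R^3$ is a nonempty open set of finite measure.
\item $A\in L^2_{\rm loc}(\Omega;\R^3)$, and the distribution $B=\curl A$ belongs to $L^1_{\rm loc}(\Omega;\R^3)$.
\end{enumerate}
\end{hyps}

Our results are collected in the next theorem.

\begin{theo}\label{main}
There are absolute constants $c_0,C_0,C_1>0$ such that, under Hypotheses $\ref{hyp}$, the following hold for all $\Lambda>0$ and $N\in\mathbb N$.
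\begin{enumerate}[\rm (a)]
\item {\bf The Berezin inequality.}
\[
\sum_j(\Lambda-\lambda_j)_+\le\frac{|\Omega|}{15\pi^2}\Lambda^{\frac52}
-c_0\min\big\{|\Omega|\Lambda^{\frac52},|\Omega|^{\frac23}\Lambda^2\big\}+C_0\Lambda^{\frac12}\F_\Lambda .
\]
\item {\bf The Li--Yau inequality.}
\[
\sum_{j=1}^N\lambda_j\ge\frac35N\Lambda_N+c_0N^{\frac23}\Lambda_N-C_0\Lambda_N^{\frac12}\F_{\Lambda_N}.
\]
\item {\bf Removal of the remainder.} We have $\sum_{j=1}^N\lambda_j\ge\frac35N\Lambda_N$ whenever
\[
N\ge C_1\min\big\{\|B\|_{3/2}^{9/4},\ |\Omega|^{\frac13}\|B\|_2^2\big\}.
\]
\item {\bf Self-generated fields.} If $\kappa\ge C_1(N/|\Omega|)^{1/3}$, then
\[
\sum_{j=1}^N\lambda_j+\kappa\int_\Omega|B|^2dx\ge\frac35N\Lambda_N .
\]
\end{enumerate}
\end{theo}

The remainder in (a) has the order of Landau's diamagnetic correction for a weak constant field. It involves no derivative of $B$ and no geometric feature of $\Omega$, so it survives the thermodynamic limit. In this way (d) shows that a gas of spinless fermions of sufficiently low density does not magnetize spontaneously (Corollary \ref{cor:thermo}).

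For general fields, the semiclassical constant is known for Riesz means of order $\gamma\ge\frac32$, by the theorem of Laptev and Weidl \cite{LW}, and a negative remainder is obtained in this range in \cite{We}. For $\gamma=1$ and dimension three, these bounds give \eqref{BLY} with an excess factor of about $1.095$ in the leading term; see \cite{Fr} for estimates of this kind. The recent advances on the Lieb--Thirring conjecture give the factor $2/\sqrt3$ in every dimension \cite{RS}, and reach the semiclassical constant for $\gamma=1$ in large dimensions \cite{CDL}. Aharonov--Bohm fields in the plane are treated in \cite{FH}, again with an excess factor. Constant fields are studied further in \cite{FLW,KW,FLP}. Semiclassical asymptotics with self-generated fields are obtained in \cite{EFS}, whereas (d) is not asymptotic and has no error term. In spirit, (a) is a magnetic counterpart of the positive density inequality of Frank, Lewin, Lieb and Seiringer \cite{FLLS}, which bounds the effect of an electric potential on the Fermi sea to second order. We use neither that inequality nor its proof.

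The proof starts from the sum rules behind Yang's inequality, in the form given by Harrell and Stubbe \cite{HS}. They do not suffice for $\gamma=1$. Speciel \cite{Sp} recently supplemented them, for planar domains without a field, by the positivity of a commutator, and so obtained a proof of the Berezin--Li--Yau inequality which avoids the Fourier transform. Proposition \ref{prop:mono} is a three-dimensional magnetic version of that positivity. It has an error term $\int B\cdot\sigma\,dx$, where $\sigma$ is a magnetization density of the Fermi sea. The main new step is Proposition \ref{prop:sigma}, which bounds $\|\sigma\|_2^2$ by the field energy and by the very quantity that the sum rules control. We prove it by testing $\sigma$ against an auxiliary electric potential. Domination by the scalar heat semigroup makes all the constants independent of $\Omega$ and $A$.

\subsection*{Organization of the paper}
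Section \ref{sec:sum} reduces the problem to smooth data and recalls the sum rules. Section \ref{sec:dia} draws the consequences of the diamagnetic inequality that we need. The two estimates involving the magnetization are proved in Section \ref{sec:mag}. Assertion (a) is obtained in Section \ref{sec:ber}, and assertions (b)--(d) in Section \ref{sec:ly}. An elementary inequality is postponed to Appendix \ref{app}.

\subsection*{Notation}
We write $\langle f,g\rangle=\int_\Omega\overline fg\,dx$ and denote by $\|\cdot\|_p$ the norm of $L^p(\Omega)$. The operator norm and the Hilbert--Schmidt norm are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. If $K$ is self-adjoint, $K^\pm\ge0$ are its positive and negative parts. If $P$ is a projection, $P^\perp=1-P$. Functions are identified with multiplication operators. The letters $c$ and $C$ denote positive absolute constants which may change at each occurrence. We fix once and for all
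\[
z=\tfrac1{200}.
\]

\section{Sum rules for the magnetic Laplacian}\label{sec:sum}

We first dispose of all questions of regularity.

\begin{lemma}\label{lem:red}
It suffices to prove Theorem $\ref{main}(a)$ when $\Lambda=1$, $\Omega$ is bounded with smooth boundary and $A\in C^\infty(\overline\Omega;\R^3)$.
\end{lemma}

\begin{proof}
A dilation reduces the statement to $\Lambda=1$. By the variational principle, $\sum_j(1-\lambda_j)_+$ is the supremum of $\sum_j(1-\mathfrak h[f_j])$ over all finite orthonormal families $(f_j)$ in $C_c^\infty(\Omega)$. Fix such a family and a smooth open set $\Omega'\Subset\Omega$ containing its supports. The mollifications $A_\varepsilon$ are smooth on $\overline{\Omega'}$ for small $\varepsilon$. They converge to $A$ in $L^2(\Omega')$, and $\curl A_\varepsilon\to B$ in $L^1(\Omega')$. Since $r\mapsto\min\{r^2,r\}$ is Lipschitz on $[0,\infty)$, we can apply the smooth case to $(\Omega',A_\varepsilon)$, let $\varepsilon\to0$ and then let $\Omega'$ exhaust $\Omega$.
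\end{proof}

Until the end of Section \ref{sec:ber}, $\Omega$ and $A$ are smooth in this sense. Then $\mathfrak h$ has domain $H^1_0(\Omega)$, $D(H)=H^2(\Omega)\cap H^1_0(\Omega)$, and Weyl's law holds. For $f,g\in H_0^1(\Omega)$, integration by parts and density give $\langle X_kf,g\rangle=\langle f,X_kg\rangle$ and
\begin{equation}\label{comm}
\langle X_hf,X_kg\rangle-\langle X_kf,X_hg\rangle=i\langle f,(\partial_hA_k-\partial_kA_h)g\rangle .
\end{equation}

For a real $b\in L^\infty(\Omega)$, let $H_b=H+b$, with eigenvalues $\mu_j$ and an orthonormal basis of eigenfunctions $w_j$. We set
\[
m^b_{jl}=\sum_{k=1}^3|\langle w_j,X_kw_l\rangle|^2=m^b_{lj},\qquad
Y_b(t)=\sum_{\mu_j\le t<\mu_l}m^b_{jl}\,\frac{(t-\mu_j)(\mu_l-t)}{\mu_l-\mu_j}\ge0 ,
\]
and we omit the index $b$ when $b=0$. The next identity is that of \cite{HS}. We include its short proof.

\begin{prop}\label{prop:yang}
For every $t\in\R$,
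\begin{equation}\label{yang}
Y_b(t)=\tr\big(H(t-H_b)^+\big)-\tfrac34\tr\big((t-H_b)^+\big)^2 .
\end{equation}
\end{prop}

\begin{proof}
We have $x_kw_j\in D(H)$ and $(H_b-\mu_j)(x_kw_j)=-2iX_kw_j$. Hence
\[
(\mu_l-\mu_j)\langle w_l,x_kw_j\rangle=-2i\langle w_l,X_kw_j\rangle,
\]
and in particular $m_{jl}^b=0$ if $\mu_j=\mu_l$. Moreover, $\langle x_kw_j,(H_b-\mu_j)x_kw_j\rangle=1$. Parseval's identity now gives
\begin{equation}\label{rules}
\sum_lm^b_{jl}=\mathfrak h[w_j],\qquad\sum_{l:\,\mu_l\ne\mu_j}\frac{m^b_{jl}}{\mu_l-\mu_j}=\frac34 .
\end{equation}
The right-hand side of \eqref{yang} therefore equals
\[
\sum_{\mu_j\le t}\ \sum_{l:\,\mu_l\neq\mu_j}m^b_{jl}\frac{(t-\mu_j)(\mu_l-t)}{\mu_l-\mu_j}.
\]
The summand is antisymmetric in $(j,l)$, so the terms with $\mu_l\le t$ cancel.
\end{proof}

We measure the distance from the semiclassical values by the deficits
\[
D_1(t)=\frac{|\Omega|\,t^{5/2}}{15\pi^2}-\sum_j(t-\lambda_j)_+,\qquad
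D_2(t)=\frac{4|\Omega|\,t^{7/2}}{105\pi^2}-\sum_j(t-\lambda_j)_+^2 .
\]

\begin{cor}\label{cor:def}
We have $D_2'=2D_1$, and the function $t\mapsto t^{-7/2}D_2(t)$ is nonnegative and nonincreasing. Moreover,
\begin{equation}\label{deficits}
D_2(1)=2\int_1^\infty Y(t)\,t^{-\frac92}dt,\qquad D_1(1)=\tfrac74D_2(1)-Y(1).
\end{equation}
\end{cor}

\begin{proof}
The first claim is clear. For $b=0$, \eqref{yang} reads $Y(t)=\frac74D_2(t)-tD_1(t)$. Hence $(t^{-7/2}D_2)'=-2t^{-9/2}Y$. Finally, $t^{-7/2}D_2(t)\to0$ as $t\to\infty$, by Weyl's law.
\end{proof}

\section{Domination and Hilbert--Schmidt estimates}\label{sec:dia}

We call a real function $b$ \emph{admissible} if $\|b\|_\infty\le z/2$. For such $b$ we set
\[
G_b=(H_b+z)^{-1},\qquad \Pi_b=\one_{(-\infty,17]}(H_b),\qquad G=G_0 .
\]
The diamagnetic inequality and domain monotonicity (see \cite{Ou}) state that
\begin{equation}\label{dia}
|e^{-\tau H_b}f|\le e^{\tau\|b\|_\infty}e^{\tau\Delta}|f|,\qquad\tau>0,\ f\in L^2(\Omega).
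\end{equation}
Here $f$ is extended by zero and $(e^{\tau\Delta})_{\tau\ge0}$ is the heat semigroup on $\R^3$.

\begin{lemma}\label{lem:dom}
Let $b,b'$ be admissible, $S$ a bounded operator, $(e_n)$ an orthonormal family and $h\in L^\infty(\Omega)$. Then
\begin{enumerate}[\rm (i)]
\item $\sum_n|(G_bSe_n)(x)|^2\le C\|S\|^2$ for almost every $x\in\Omega$;
\item $\|hG_b\|_{\HS}+\|h\Pi_b\|_{\HS}\le C\|h\|_2$;
\item $|\tr(h\Pi_bS\Pi_{b'})|\le C\|S\|\,\|h\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{dia} and the Laplace transform, $|G_bf|\le(-\Delta+z/2)^{-1}|f|$. The convolution kernel of the latter operator belongs to $L^2(\R^3)$. Thus $G_b$ has an integral kernel with $\|G_b(x,\cdot)\|_2\le C$, and (i) follows from Bessel's inequality. Taking $S=1$ and $S=(H_b+z)\Pi_b$ in (i), we get (ii). Finally, the trace in (iii) is at most $\|S\|\,\||h|^{1/2}\Pi_b\|_{\HS}\||h|^{1/2}\Pi_{b'}\|_{\HS}$ in modulus.
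\end{proof}

\begin{lemma}\label{lem:lip}
Let $f$ be Lipschitz on $[-z/2,\infty)$, with constant $\ell$, and let $f$ vanish on $[17,\infty)$. If $b,b'$ are admissible and $h\in L^\infty(\Omega)$, then
\begin{align*}
\|f(H_b)-f(H_{b'})\|_{\HS}&\le C\ell\,\|b-b'\|_2,\\
\big|\tr\big(h(f(H_b)-f(H_{b'}))\big)\big|&\le C\ell\,\|h\|_2\|b-b'\|_2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $(\mu_j,w_j)$ and $(\mu'_l,w'_l)$ be the eigenpairs of $H_b$ and $H_{b'}$. Then
\begin{align*}
|\langle w_j,(f(H_b)-f(H_{b'}))w_l'\rangle|&=|f(\mu_j)-f(\mu_l')|\,|\langle w_j,w'_l\rangle|\\
&\le\ell\,|\langle w_j,(b-b')w_l'\rangle| ,
\end{align*}
and the left-hand side vanishes unless $(j,l)\in I=\{\min\{\mu_j,\mu'_l\}\le17\}$. By Lemma \ref{lem:dom}(ii), for every bounded function $g$,
\[
\sum_{(j,l)\in I}|\langle w_j,gw_l'\rangle|^2\le\|\overline g\Pi_b\|_{\HS}^2+\|g\Pi_{b'}\|_{\HS}^2\le C\|g\|_2^2 .
\]
The first estimate follows with $g=b-b'$. The second follows from the Cauchy--Schwarz inequality on $I$.
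\end{proof}

The term of surface order will come from the following bound on the heat trace.

\begin{lemma}\label{lem:heat}
$\int_0^\infty D_2(t)e^{-t}dt\ge c\min\{|\Omega|,|\Omega|^{2/3}\}$.
\end{lemma}

\begin{proof}
The integral equals $2\big((4\pi)^{-3/2}|\Omega|-\tr e^{-H}\big)$. Let $\gamma$ be the convolution kernel of $e^{\Delta/2}$, so that $\int_{\R^3}\gamma^2dx=(4\pi)^{-3/2}$. Let $\Omega^*$ be a ball with $|\Omega^*|=|\Omega|$. By \eqref{dia} and Riesz's rearrangement inequality \cite[Theorem 3.7]{LL},
\[
\tr e^{-H}=\|e^{-H/2}\|_{\HS}^2\le\int_{\Omega^*}\int_{\Omega^*}\gamma(x-y)^2dy\,dx .
\]
So the integral is at least $2\int_{\Omega^*}\int_{\R^3\setminus\Omega^*}\gamma(x-y)^2dy\,dx$. If $x\in\Omega^*$ lies within distance one of $\partial\Omega^*$, then $\R^3\setminus\Omega^*$ contains a half-space at distance at most one from $x$, and the inner integral is at least $c$. These points fill a set of measure at least $c\min\{|\Omega|,|\Omega|^{2/3}\}$.
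\end{proof}

\section{Estimates for the magnetization}\label{sec:mag}

We introduce the vector fields $v_j=(GX_1u_j,GX_2u_j,GX_3u_j)$, whose components belong to $H_0^1(\Omega)$. For $t>0$ we set
\[
\sigma_t=\sum_{\lambda_j\le t}\im(\overline{v_j}\times v_j),\qquad
\Phi(t)=\sum_{\lambda_j\le t<\lambda_l}m_{jl}\Big(\frac1{\lambda_j+z}-\frac1{\lambda_l+z}\Big)\ge0 .
\]
We call the real vector field $\sigma_t$ the magnetization. By the first identity in \eqref{rules},
\[
r_j:=\frac{\lambda_j}{\lambda_j+z}-\sum_k\langle X_ku_j,GX_ku_j\rangle=\sum_lm_{jl}\Big(\frac1{\lambda_j+z}-\frac1{\lambda_l+z}\Big).
\]
The summand is antisymmetric in $(j,l)$, and hence
\begin{equation}\label{Phi}
\Phi(t)=\sum_{\lambda_j\le t}r_j .
\end{equation}

Our first estimate shows that $\Phi$ is nondecreasing up to an error. In the plane, for $A=0$ and $z=0$, the inequality $r_j\ge0$ is equivalent, through the sum rules, to the positivity used in \cite{Sp}.

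\begin{prop}\label{prop:mono}
For every $t\ge1$,
\[
\Phi(t)-\Phi(1)\ge\int_\Omega B\cdot(\sigma_t-\sigma_1)\,dx .
\]
\end{prop}

\begin{proof}
Fix $j$ and write $u=u_j$, $\lambda=\lambda_j$ and $v_j=v=(v^1,v^2,v^3)$. Set
\[
d=\sum_kX_kv^k,\qquad \mathfrak m=\int_\Omega B\cdot\im(\overline v\times v)\,dx .
\]
From \eqref{comm} we obtain the Weitzenb\"ock formula
\[
\sum_k\mathfrak h[v^k]=\|d\|_2^2+\sum_{h<k}\|X_hv^k-X_kv^h\|_2^2+\mathfrak m .
\]
Therefore the number $S=\sum_k\langle X_ku,v^k\rangle=\sum_k\mathfrak h[v^k]+z\|v\|_2^2$ satisfies
\[
\|d\|_2^2+z\|v\|_2^2\le S-\mathfrak m .
\]
We also have $S=\langle u,d\rangle$. With $\theta=\lambda/(\lambda+z)$, this gives
\begin{align*}
2S&=2\theta\langle u,d\rangle+2(1-\theta)\sum_k\langle X_ku,v^k\rangle\\
&\le\theta^2+\|d\|_2^2+\frac{(1-\theta)^2\lambda}z+z\|v\|_2^2\le\theta+S-\mathfrak m .
\end{align*}
Thus $r_j=\theta-S\ge\mathfrak m$. We sum over $1<\lambda_j\le t$ and use \eqref{Phi}.
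\end{proof}

The next proposition controls the error term.

\begin{prop}\label{prop:sigma}
For every $t\in[1,17]$,
\[
\|\sigma_t\|_\infty\le C,\qquad\|\sigma_t\|_2^2\le C\big(\Phi(t)+\F_1\big).
\]
\end{prop}

\begin{proof}
Let $P=\one_{[0,t]}(H)$. Since $\|X_kP\|^2\le17$, Lemma \ref{lem:dom}(i) gives $\sum_{\lambda_j\le t}|v_j|^2\le C$, which implies the first estimate. By symmetry, it is enough to prove the second one for the third component $\sigma$ of $\sigma_t$. We split the proof into four steps.

\smallskip
\emph{Step 1.} We bound $Y_b(t)$ from above by means of the \emph{unperturbed} projection $P$. Let $b$ be admissible and set
\[
K_b=G_b-(t+z)^{-1},\qquad k_j=(\mu_j+z)^{-1}-(t+z)^{-1},
\]
so that $K_bw_j=k_jw_j$. The operator $K_b^+$ has finite rank. If $\mu_j<t<\mu_l$, then $k_j>0>k_l$ and
\begin{equation}\label{moebius}
\omega_{jl}:=\frac{k_j|k_l|}{k_j+|k_l|}=\frac1{(t+z)^2}\,\frac{(t-\mu_j)(\mu_l-t)}{\mu_l-\mu_j}.
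\end{equation}
Let $M$ be one of the operators $M_\pm=X_1\pm iX_2$ and $X_3$, and let $M'$ be its formal adjoint. We decompose
\begin{align*}
\langle w_j,Mw_l\rangle&=\langle P^\perp M'w_j,w_l\rangle+\langle w_j,MPw_l\rangle,\\
\langle w_l,Mw_j\rangle&=\langle w_l,MP^\perp w_j\rangle+\langle PM'w_l,w_j\rangle .
\end{align*}
To each line we apply the inequality $\omega_{jl}|\xi+\zeta|^2\le k_j|\xi|^2+|k_l||\zeta|^2$, valid for all $\xi,\zeta\in\mathbb C$. By Bessel's inequality,
\begin{align}
&\sum_{\mu_j<t<\mu_l}\omega_{jl}\big(|\langle w_j,Mw_l\rangle|^2+|\langle w_l,Mw_j\rangle|^2\big)\notag\\
&\quad\le\sum_j(k_j)_+\big(\|P^\perp M'w_j\|_2^2+\|MP^\perp w_j\|_2^2\big)\notag\\
&\qquad+\sum_l(k_l)_-\big(\|MPw_l\|_2^2+\|PM'w_l\|_2^2\big)\notag\\
&\quad=\sum_j(k_j)_+\big(\|M'w_j\|_2^2+\|MP^\perp w_j\|_2^2\big)+\sum_l(k_l)_-\|MPw_l\|_2^2\notag\\
&\qquad-\sum_{\lambda_n\le t}\langle Mu_n,K_bMu_n\rangle .\label{vertex}
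\end{align}
All these series converge, because $P$ has finite rank and its range lies in $D(H)$.

We add \eqref{vertex} for $M=M_\pm$ to \eqref{vertex} for $M=X_3$. By \eqref{moebius}, the left-hand sides add up to $2(t+z)^{-2}Y_b(t)$. On the right-hand sides we use the identity
\[
\|M_\pm f\|_2^2+\|X_3f\|_2^2=\mathfrak h[f]\mp\langle f,B_3f\rangle,\qquad f\in H_0^1(\Omega),
\]
which follows from \eqref{comm}. Since $P$ commutes with $H$, the terms containing $\mathfrak h$ add up to
\[
\tr(K_b^+H)+\tr(K_b^+HP^\perp)+\tr(K_b^-HP)=2\tr(K_b^+H)-\tr(K_bHP).
\]
The terms containing $B_3$ add up to $\pm E(b)$, where
\begin{align*}
E(b)&=\tr\big(K_b^+(B_3-P^\perp B_3P^\perp)\big)-\tr(K_b^-PB_3P)\\
&=2\re\tr(B_3PK_b^+)-\tr(B_3P|K_b|P).
\end{align*}
We have thus proved that
\begin{equation}\label{key}
T_\pm(b)\le2Q(b)\pm E(b),
\end{equation}
where
\begin{align*}
Q(b)&=\tr(K_b^+H)-(t+z)^{-2}Y_b(t),\\
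T_\pm(b)&=\sum_{\lambda_n\le t}\big(\lambda_n\langle u_n,K_bu_n\rangle+\langle M_\pm u_n,K_bM_\pm u_n\rangle+\langle X_3u_n,K_bX_3u_n\rangle\big).
\end{align*}

\smallskip
\emph{Step 2.} We now make $\sigma$ appear. The resolvent identity gives
\[
G_b=G-GbG+GbG_bbG\ge G-GbG .
\]
Moreover, $|GM_\pm u_n|^2+|GX_3u_n|^2=|v_n|^2\mp\im(\overline{v_n}\times v_n)_3$. Hence, with $\varrho=\sum_{\lambda_n\le t}(\lambda_n|Gu_n|^2+|v_n|^2)$,
\[
T_\pm(\pm b)\ge T_\pm(0)\mp\int_\Omega b\varrho\,dx+\int_\Omega b\sigma\,dx .
\]
By \eqref{Phi} and the inequality $Y(t)\ge0$,
\[
\tfrac12\big(T_+(0)+T_-(0)\big)=2\tr(K_0^+H)-\Phi(t)\ge2Q(0)-\Phi(t).
\]
We average \eqref{key}, written with the sign $+$ for $b$ and with the sign $-$ for $-b$. The terms containing $\varrho$ cancel, and we obtain
\begin{equation}\label{dual}
\int_\Omega b\sigma\,dx\le\Phi(t)+\big(Q(b)+Q(-b)-2Q(0)\big)+\tfrac12\big(E(b)-E(-b)\big).
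\end{equation}

\smallskip
\emph{Step 3.} We estimate the last two terms of \eqref{dual}. The essential point is that, by the sum rule \eqref{yang}, the corners at the energy $t$ of the two terms in $Q$ cancel each other. Indeed, since $H=H_b-b$,
\[
Q(b)=\tr\varphi(H_b)-\tr\big(b\,\eta(H_b)\big),
\]
where
\[
\eta(\lambda)=\frac{(t-\lambda)_+^2}{(\lambda+z)(t+z)^2},\qquad\varphi(\lambda)=\lambda\eta(\lambda)+\frac{3(t-\lambda)_+^2}{4(t+z)^2}.
\]
The functions $\eta$ and $\varphi'$ vanish on $[17,\infty)$ and are Lipschitz on $[-z/2,\infty)$, uniformly in $t\in[1,17]$. By the Feynman--Hellmann formula and Lemma \ref{lem:lip},
\begin{align*}
Q(b)+Q(-b)-2Q(0)={}&\int_0^1\tr\big(b(\varphi'(H_{\theta b})-\varphi'(H_{-\theta b}))\big)d\theta\\
&-\tr\big(b(\eta(H_b)-\eta(H_{-b}))\big)\le C\|b\|_2^2 .
\end{align*}

Next, $E$ is linear in $B_3$. We write $B_3=h_1+h_2$, where $h_1=B_3\one_{\{|B|>1\}}$. Then $\|h_1\|_1+\|h_2\|_2^2\le\F_1$. Since $P=\Pi_0P=P\Pi_0$ and $K_b^+=K_b^+\Pi_b$, Lemma \ref{lem:dom}(iii) shows that $h_1$ contributes at most $C\F_1$ to $|E(\pm b)|$. To treat $h_2$, note that Lemmas \ref{lem:lip} and \ref{lem:dom}(ii) give
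\[
\|K_b^+-K_{-b}^+\|_{\HS}\le C\|b\|_2,\qquad\|K_b-K_{-b}\|_{\HS}=2\|G_bbG_{-b}\|_{\HS}\le C\|b\|_2 .
\]
The same bound then holds for the difference of the operators $|K_{\pm b}|=2K_{\pm b}^+-K_{\pm b}$. As $\|h_2P\|_{\HS}\le C\|h_2\|_2$, we conclude that
\[
|E(b)-E(-b)|\le C\F_1+C\F_1^{\frac12}\|b\|_2\le C\big(\F_1+\|b\|_2^2\big).
\]

\smallskip
\emph{Step 4.} By \eqref{dual} and Step 3, every admissible $b$ satisfies
\[
\int_\Omega b\sigma\,dx\le\Phi(t)+C\F_1+C\|b\|_2^2 .
\]
Since $\|\sigma\|_\infty\le C$, there is an absolute constant $\varepsilon>0$ such that $b=\varepsilon\sigma$ is admissible and $C\varepsilon\le\frac12$. This choice gives $\frac\varepsilon2\|\sigma\|_2^2\le\Phi(t)+C\F_1$.
\end{proof}

\begin{cor}\label{cor:err}
For every $\varepsilon\in(0,1)$ and $t\in[1,17]$,
\[
\Big|\int_\Omega B\cdot\sigma_t\,dx\Big|\le\varepsilon\Phi(t)+C\varepsilon^{-1}\F_1 .
\]
\end{cor}

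\begin{proof}
Splitting $\Omega$ into $\{|B|\le1\}$ and $\{|B|>1\}$, we bound the left-hand side by $\F_1^{1/2}\|\sigma_t\|_2+\F_1\|\sigma_t\|_\infty$. Then we apply Proposition \ref{prop:sigma} and Young's inequality.
\end{proof}

\section{The Berezin inequality}\label{sec:ber}

By \eqref{deficits}, $D_1(1)$ is an average of $Y$ over $(1,\infty)$ minus the value $Y(1)$. We compare these two terms by means of $\Phi$.

\begin{prop}\label{prop:D1}
For every $t>0$,
\[
D_1(t)\ge\frac{D_2(t)}{20t}-Ct^{\frac12}\F_t .
\]
\end{prop}

\begin{proof}
By dilation it is enough to prove the estimate at the point $1$. We use the variables
\[
s=\frac{1+z}{t+z},\qquad q_j=\frac{1+z}{\lambda_j+z}\in(0,201].
\]
The interval $\frac1{16}\le s\le1$ corresponds to a subinterval of $1\le t\le17$. For $0<p<q$, let
\begin{equation}\label{kernels}
y_{p,q}(s)=\frac{(q-s)(s-p)}{q-p}\one_{(p,q]}(s),\qquad\phi_{p,q}(s)=(q-p)\one_{(p,q]}(s).
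\end{equation}
By \eqref{moebius} with $b=0$, and by the definition of $\Phi$,
\begin{align*}
y(s)&:=\sum_{\lambda_j<\lambda_l}m_{jl}\,y_{q_l,q_j}(s)=\frac{1+z}{(t+z)^2}Y(t),\\
\phi(s)&:=\sum_{\lambda_j<\lambda_l}m_{jl}\,\phi_{q_l,q_j}(s)=(1+z)\Phi(t).
\end{align*}
Since $t^{-9/2}\ge(t+z)^{-9/2}$, a change of variables gives
\[
\int_1^\infty Y(t)\,t^{-\frac92}dt\ge(1+z)^{-\frac52}\int_0^1y(s)\sqrt s\,ds .
\]
We have $\frac{17}5(1+z)^{-7/2}\ge\frac{10}3$, so \eqref{deficits} yields
\begin{align}
D_1(1)-\frac{D_2(1)}{20}&=\frac{17}5\int_1^\infty Y(t)\,t^{-\frac92}dt-Y(1)\notag\\
&\ge(1+z)\Big(\frac{10}3\int_0^1y(s)\sqrt s\,ds-y(1)\Big).\label{step1}
\end{align}

We now apply Lemma \ref{lem:elem} with $(p,q)=(q_l,q_j)$, multiply by $m_{jl}$ and sum over $\lambda_j<\lambda_l$. Each of the resulting series has terms of one sign and converges, by \eqref{deficits} and \eqref{Phi}. Setting $\Psi=\phi(1)+\int_{1/16}^1\phi(s)\,ds$, we get
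\begin{equation}\label{step2}
\frac{10}3\int_0^1y(s)\sqrt s\,ds-y(1)\ge\frac12\int_{1/16}^1\big(\phi(s)-\phi(1)\big)\sqrt s\,ds+c\,\Psi .
\end{equation}
By Proposition \ref{prop:mono} and Corollary \ref{cor:err}, for $s\in[\frac1{16},1]$ and $\varepsilon\in(0,1)$,
\[
\phi(s)-\phi(1)\ge-\varepsilon\big(\phi(s)+\phi(1)\big)-C\varepsilon^{-1}\F_1 .
\]
The right-hand side of \eqref{step2} is therefore at least $(c-\varepsilon)\Psi-C\varepsilon^{-1}\F_1$. We choose $\varepsilon=\min\{c,\frac12\}$ and insert the result in \eqref{step1}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}(a)$]
Let $0<t\le1$. Since $D_2\ge0$ and $\F_t\le\F_1$, Proposition \ref{prop:D1} gives $D_2'(t)=2D_1(t)\ge-C\F_1$. Hence $D_2(t)\le D_2(1)+C\F_1$. For $t\ge1$, Corollary \ref{cor:def} gives $D_2(t)\le t^{7/2}D_2(1)$. Inserting these two bounds in Lemma \ref{lem:heat}, we find
\[
D_2(1)\ge c\min\{|\Omega|,|\Omega|^{\frac23}\}-C\F_1 .
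\]
A second application of Proposition \ref{prop:D1} shows that $D_1(1)$ satisfies a lower bound of the same form. This is the assertion for $\Lambda=1$ and smooth data, and Lemma \ref{lem:red} completes the proof.
\end{proof}

\begin{rem}
\begin{enumerate}[\rm (i)]
\item Only the field inside $\Omega$ enters the estimate. In particular, \eqref{BLY} holds for all $\Lambda$ and $N$ if $\curl A=0$ in $\Omega$. This covers any configuration of Aharonov--Bohm solenoids, straight or curved.
\item If $B$ is bounded, the remainder is at most $C(\|B\|_\infty/\Lambda)^2$ times the leading term, uniformly in $\Omega$.
\item The dimension is used in Lemma \ref{lem:dom}, where the Green function must be square integrable, and in Lemma \ref{lem:elem}, where it determines the weight $\sqrt s$.
\end{enumerate}
\end{rem}

\section{Eigenvalue sums and self-generated fields}\label{sec:ly}

In this section only Hypotheses \ref{hyp} are assumed.

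\begin{proof}[Proof of Theorem $\ref{main}(b)$--$(d)$]
For every $\Lambda>0$,
\[
\sum_{j=1}^N\lambda_j\ge N\Lambda-\sum_j(\Lambda-\lambda_j)_+ .
\]
For $\Lambda=\Lambda_N$ we have $|\Omega|\Lambda^{3/2}=6\pi^2N\ge1$. The leading term in (a) then equals $\frac25N\Lambda_N$, and the minimum in (a) equals $(6\pi^2N)^{2/3}\Lambda_N$. This proves (b).

Since $\min\{r^2,\Lambda r\}\le\Lambda^{1/2}r^{3/2}$ for $r\ge0$,
\[
\Lambda_N^{\frac12}\F_{\Lambda_N}\le\min\big\{\Lambda_N\|B\|_{3/2}^{3/2},\ \Lambda_N^{\frac12}\|B\|_2^2\big\}.
\]
If $C_1$ is large enough, either of the two lower bounds on $N$ in (c) makes the last term in (b) no larger in modulus than $c_0N^{2/3}\Lambda_N$. This proves (c). Finally, (d) follows from (b) as soon as $C_1\ge(6\pi^2)^{1/3}C_0$.
\end{proof}

Let us apply (d) to $N_L$ spinless fermions in the cube $\Omega_L=(0,L)^3$. For a potential $A$ on $\Omega_L$ as in Hypotheses \ref{hyp}, their total energy is
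\[
\mathcal E_L(A)=\sum_{j=1}^{N_L}\lambda_j+\kappa\int_{\Omega_L}|\curl A|^2dx .
\]

\begin{cor}\label{cor:thermo}
Suppose that $N_L/L^3\to\rho>0$ as $L\to\infty$, and that $\kappa>C_1\rho^{1/3}$. Then
\[
\lim_{L\to\infty}L^{-3}\inf_A\mathcal E_L(A)=\tfrac35(6\pi^2)^{\frac23}\rho^{\frac53},
\]
which is the energy density of the free Fermi gas. If $\mathcal E_L(A_L)\le\mathcal E_L(0)+o(L^3)$, then $\int_{\Omega_L}|\curl A_L|^2dx=o(L^3)$.
\end{cor}

\begin{proof}
By Weyl's law, $L^{-3}\mathcal E_L(0)$ converges to the stated value. Fix $\kappa'\in(C_1\rho^{1/3},\kappa)$. For large $L$ and every $A$, assertion (d) gives
\[
\mathcal E_L(A)\ge\tfrac35N_L(6\pi^2N_L/L^3)^{\frac23}+(\kappa-\kappa')\int_{\Omega_L}|\curl A|^2dx .
\]
Both claims follow.
\end{proof}

\appendix
\section{An elementary inequality}\label{app}

Here we prove the inequality for the functions \eqref{kernels} which was used in Section \ref{sec:ber}.

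\begin{lemma}\label{lem:elem}
There is $c>0$ such that, for all $0<p<q\le201$, the quantity
\[
J=\frac{10}3\int_0^1y_{p,q}(s)\sqrt s\,ds-y_{p,q}(1)-\frac12\int_{1/16}^1\big(\phi_{p,q}(s)-\phi_{p,q}(1)\big)\sqrt s\,ds
\]
satisfies
\[
J\ge c\Big(\phi_{p,q}(1)+\int_{1/16}^1\phi_{p,q}(s)\,ds\Big).
\]
\end{lemma}

\begin{proof}
Let $\delta=q-p$. If $p\ge1$, both sides vanish.

\smallskip
\emph{The case $q<1$.} Here $y_{p,q}(1)=\phi_{p,q}(1)=0$. On $[p,q]$ the function $g(s)=(q-s)(s-p)-\delta^2/6$ is orthogonal to affine functions. It is positive between its two zeros and negative elsewhere. Let $a$ be the affine function which agrees with $\sqrt s$ at these zeros. By concavity, $\sqrt s-a(s)$ has the same sign as $g(s)$, so that $\int_p^qg(s)\sqrt s\,ds\ge0$. Consequently,
\[
J\ge\Big(\frac59-\frac12\Big)\delta\int_p^q\sqrt s\,ds\ge\frac1{72}\int_{1/16}^1\phi_{p,q}(s)\,ds .
\]

\emph{The case $p<1\le q$.} Set $\alpha=q-1$ and $\beta=1-p$, so that $\delta=\alpha+\beta$. Then $\delta J=R-\alpha\beta$, where
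\[
R=\frac{10}3\int_p^1(q-s)(s-p)\sqrt s\,ds+\frac{\delta^2}3\Big(p^{\frac32}-\frac1{64}\Big)_+ .
\]
In the integral we write $s=p+\beta x$ with $x\in[0,1]$. Since $s\ge x$ and $q-s\ge\alpha$, the integral is at least $\frac25\alpha\beta^2$. We also have $\delta^2\ge4\alpha\beta$ and $p^{3/2}-p\ge-\frac4{27}$. Therefore
\[
R\ge\frac43\alpha\beta\Big(1-p+p^{\frac32}-\frac1{64}\Big)\ge\frac43\Big(\frac{23}{27}-\frac1{64}\Big)\alpha\beta\ge\frac{11}{10}\alpha\beta ,
\]
and so $\delta J\ge R/11$. If $p\ge\frac14$, the second term of $R$ is at least $c\delta^2$. If $p<\frac14$, the first term is at least
\[
\int_{1/4}^1(1-s)\Big(s-\frac14\Big)\sqrt s\,ds,
\]
which is at least $c\delta^2$ because $\delta\le201$. In both cases $J\ge c\delta$. This concludes the proof, since $\phi_{p,q}\le\delta$.
\end{proof}

\end{document}
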